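# Sharp contraction bounds for distributed reconstruction with graph filter banks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Cheng and Sun proved that their distributed synthesis algorithm contracts in every $\ell^p$ once the patch radius is of order $\sigma\kappa\log\kappa$. Here $\sigma$ is the filter bandwidth and $\kappa$ is the condition number. We determine the true worst-case radius for contraction, including its leading constant. On graphs of growth dimension $d>1$, with $\sigma$ fixed and $\kappa\to\infty$, it is
$$\Big(\tfrac{1+\alpha_p}{2}+o(1)\Big)\,\sigma\sqrt\kappa\,\log\kappa,\qquad \alpha_p=d\max\big(\tfrac1p,\tfrac12\big)-\min\big(\tfrac1p,\tfrac12\big).$$
In $\ell^\infty$ we determine the worst-case contraction factor up to a constant, for all radii and all $\kappa$. We also show that the algorithm can diverge for radii up to $(\frac12-o(1))\sigma\sqrt\kappa\log\kappa$. Finally, we find the optimal power of $\kappa$ in the $\ell^p$-stability bound.

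## 1. Setting and results

Let $G$ be a finite simple graph with vertex set $V$, distance $\rho$ and closed balls $B(i,R)$. It has *growth $(d,D)$* if $|B(i,R)|\le D(R+1)^d$ for all $i$ and $R\ge0$. A matrix has *bandwidth at most $\sigma$* if its $(i,j)$ entry vanishes whenever $\rho(i,j)>\sigma$. We write $\chi_X$ for restriction to $X$, and $\|\cdot\|_p$ for both vector and operator norms.

Fix integers $r,\sigma\ge1$ and a real number $\kappa>1$. Following [1], a filter bank $(H_0,H_1)$ is *admissible* if:

- both filters have bandwidth at most $\sigma$;
- $H=H_0^TH_0+H_1^TH_1$ is positive definite, with condition number at most $\kappa$;
- $H_0e=e$ and $H_1e=0$, where $e(i)=\sqrt{\deg i}$.

Given subband signals $z_0,z_1$, the goal is to compute $\tilde x=H^{-1}b$, where $b=H_0^Tz_0+H_1^Tz_1$. Put
$$\Omega_k=B(k,2r),\qquad w_k(i)=\frac{\mathbf 1[\rho(i,k)\le r]}{|B(i,r)|},$$
so that $\sum_kw_k=1$. Let $H_\Omega$ be the principal submatrix of $H$ on $\Omega$. The algorithm of [1] is
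$$x^{(0)}=0,\qquad x^{(m)}=x^{(m-1)}+J\,(b-Hx^{(m-1)}),\qquad J=\sum_k w_k\,H_{\Omega_k}^{-1}\chi_{\Omega_k}.$$
With $E=I-JH$ we have $\tilde x-x^{(m)}=E^m\tilde x$. Hence the least $\delta$ for which
$$\|x^{(m)}-\tilde x\|_p\le\delta^m\|\tilde x\|_p\quad\text{for all data and all }m\tag{1}$$
is $\|E\|_p$. Throughout, we use
$$q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad n=\Big\lfloor\frac r{2\sigma}\Big\rfloor+1,\qquad \gamma=\frac{\kappa-1}{2\sqrt\kappa}\,q^{\,n-1},\qquad L=\sigma\sqrt\kappa .$$

### Previous results

The main theorem of Jiang, Cheng and Sun [1, Theorem VII.2] gives (1) on graphs of growth $(d,D)$ with
$$\delta=\frac{D^2(2\sigma+1)^d\kappa^2}{\kappa-1}\,(3r+2\sigma+1)^d\,(1-1/\kappa)^{r/2\sigma}.\tag{2}$$
For large $\kappa$, this drops below $1$ at $r\sim2(d+1)\sigma\kappa\log\kappa$.

Later work treats closely related overlapping iterations. Shin, Zavala and Anitescu [2] obtain exponential decay in the overlap with base $(\kappa-1)/(\kappa+1)$. Emirov, Song and Sun [3] obtain the base $1-1/\kappa$ for strongly convex objectives, and they treat constraints in [4]. These bounds decay on a length scale of order at least $\sigma\kappa$.

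A stronger benchmark follows by inserting the decay theorem of Demko, Moss and Smith [5] into the proof in [1]. For large $\kappa$ this gives $\delta=O_{d,D,\sigma}(\kappa\, r^dq^{r/2\sigma})$, and so the sufficient radius $r\sim(1+\frac d2)L\log\kappa$. Our bounds improve on this benchmark for every $p$. I know of no earlier matching lower bounds for the iteration.

### New results

**Theorem 1 (upper bound).** Let $G$ be any finite graph. Let $H$ be positive definite, with bandwidth at most $2\sigma$ and condition number at most $\kappa$. Put
$$v_+=\max_i|B(i,3r+2\sigma)|,\qquad v_-=\max\big(r+1,\ \min_i|B(i,r)|\big).$$
Then for $1\le p\le\infty$,
$$\|E\|_p\le\gamma\;v_+^{\max(1/p,1/2)}\,v_-^{-\min(1/p,1/2)} .$$
In particular, if $G$ has growth $(d,D)$, then (1) holds with
$$\delta=\gamma\,\big(D(3r+2\sigma+1)^d\big)^{\max(1/p,1/2)}\,(r+1)^{-\min(1/p,1/2)}.\tag{3}$$

Since $q\le1-1/\kappa$, we have $\gamma\le\frac12\sqrt\kappa\,(1-1/\kappa)^{r/2\sigma}$. So (3) is smaller than (2) for all parameter values.

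Let $\Delta_p$ be the supremum of $\|E\|_p$ over all admissible banks on all graphs of growth $(d,D)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $d$.

**Theorem 2 (lower bounds).** For every real $d>1$ there is $D_d$ such that the following hold whenever $D\ge D_d$.

- **(a)** For all $r,\sigma,\kappa$, there is an admissible bank on a graph of growth $(d,D)$ for which $E$ has an eigenvalue $\gtrsim\gamma$.
- **(b)** For all $r,\sigma,\kappa$, we have $\Delta_\infty\gtrsim\gamma\,(r/\sigma)^{d/2}$.
- **(c)** If $\kappa\ge144$ and $r\ge L$, then $\Delta_p\gtrsim\gamma\,\kappa^{\alpha_p/2}$ for all $1\le p\le\infty$.

Thus, for fixed $d,D,\sigma$, the quantity $\Delta_\infty$ is within constant factors of $\gamma\,r^{d/2}$, uniformly in $r$ and $\kappa$.

Let $r_p$ be the least $r_0$ such that $\Delta_p<1$ for all $r\ge r_0$. Let $r_{\rm conv}$ be the least $r_0$ such that, for all $r\ge r_0$, the iteration converges for all data and all admissible banks on graphs of growth $(d,D)$.

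**Corollary 3 (thresholds).** Fix $d>1$, $D\ge D_d$ and $\sigma$. As $\kappa\to\infty$,
$$r_p/L=\tfrac{1+\alpha_p}2\log\kappa+O(\log\log\kappa)\qquad(1\le p\le\infty),$$
$$r_\infty/L=\tfrac{d+2}4\log\kappa+\tfrac d2\log\log\kappa+O(1),$$
$$\tfrac12\log\kappa-O(1)\le r_{\rm conv}/L\le\tfrac{d+1}4\log\kappa+O(\log\log\kappa).$$

The last result concerns stability. Let $Tx=(H_0x,H_1x)$ and $C_p=\min_{x\neq0}\|Tx\|_p/\|x\|_p$. In [1, Theorem IV.6 and Remark IV.7] it is shown that $C_2/C_p\lesssim D^2\sigma^{2d}\kappa^{d+3/2}$. Polynomial bounds for wider classes of localized matrices appear in [6, 7]. Related bounds for ordinary band matrices appear in [5, 8].

**Theorem 4 (stability).** Every admissible bank on a graph of growth $(d,D)$ satisfies
$$C_2/C_p\le C_2\,\|H^{-1}T^T\|_p\lesssim(D\sigma^d\kappa^{d/2})^{|1/p-1/2|}.$$
For $d>1$, $D\ge D_d$ and $\kappa\ge16$, some such bank has $C_2/C_p\gtrsim\kappa^{(d/2)|1/p-1/2|}$.

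**What remains open.** We determine the order of $r_{\rm conv}$, but not its leading constant. For $p<\infty$, we do not claim that the power of $r$ in (3) is optimal when $r\gg L$. Theorem 2 concerns this iteration, not all distributed algorithms.

## 2. The upper bound

For $\Omega\subset V$, put $h_\Omega y=y-H_\Omega^{-1}\chi_\Omega Hy$. This is the unique minimizer of $\langle Hu,u\rangle$ among vectors $u$ equal to $y$ outside $\Omega$. On $\Omega$ it equals $-H_\Omega^{-1}F\chi_{\Omega^c}y$, where $F$ is the $\Omega\times\Omega^c$ block of $H$. Writing $h_k=h_{\Omega_k}$, we have, as in [1],
$$E=\sum_kw_kh_k.\tag{4}$$

**Lemma 5.** If $X\subset\Omega$ and $\rho(X,\Omega^c)>r$, then $\|\chi_Xh_\Omega\|_2\le\gamma$.

The proof uses polynomial approximation, as in [5], but absorbs $F$ into a weight. The weighted problem is then solved by the classical Chebyshev–Bernstein construction. The case $n=1$ is a form of Wielandt's inequality. The chain in Section 3 attains the constant $\gamma$ exactly.

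*Proof.* Scale $H$ so that $I\preceq H\preceq\kappa I$, and write $A=H_\Omega$. Compressing $(H-I)(\kappa I-H)\succeq0$ to $\Omega$ gives
$$FF^T\preceq(A-I)(\kappa I-A).$$
Let $P$ be a polynomial of degree at most $n-2$, with $P=0$ if $n=1$. Then $P(A)F$ has bandwidth at most $2\sigma(n-1)\le r$, so $\chi_XP(A)F=0$. With $g(x)=1/x-P(x)$, it follows that
$$\|\chi_XA^{-1}F\|_2\le\|g(A)FF^Tg(A)\|_2^{1/2}\le\max_{1\le x\le\kappa}|g(x)|\sqrt{(x-1)(\kappa-x)} .$$

Substitute $x=\frac{\kappa+1}2-\frac{\kappa-1}2\cos\theta$, with $0\le\theta\le\pi$. The square root becomes $\frac{\kappa-1}2\sin\theta$, and
$$\frac{\sqrt{(x-1)(\kappa-x)}}x=\frac{2q\sin\theta}{1-2q\cos\theta+q^2}=2\sum_{j\ge1}q^j\sin j\theta .$$
As $P$ varies, $P(x)\sin\theta$ ranges over the span of $\sin\theta,\dots,\sin(n-1)\theta$. So we can choose $P$ such that, with $z=e^{i\theta}$,
$$g(x)\sqrt{(x-1)(\kappa-x)}=2\sum_{j\ge n}q^j\sin j\theta-\frac{2q^{n+1}}{1-q^2}\sin(n-1)\theta=\frac{2q^n}{1-q^2}\operatorname{Im}\Big(z^{n-1}\frac{z-q}{1-qz}\Big).$$
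The expression in the last parentheses has modulus $1$, and $2q^n/(1-q^2)=\gamma$. ∎

**Proof of Theorem 1.** Put $u_k=\chi_{B(k,r)}h_ky$. This depends only on the values of $y$ in $B(k,2r+2\sigma)$. By Lemma 5,
$$\|u_k\|_2\le\gamma\,\|\chi_{B(k,2r+2\sigma)}y\|_2 .$$
By (4), $(Ey)(i)$ is an average of values $u_k(i)$. Hence $\|E\|_\infty\le\gamma v_+^{1/2}$.

If $|B(i,r)|\le r$, then $B(i,r)$ is the whole connected component of $i$. Every $\Omega_k$ with $k\in B(i,r)$ is then that component, so row $i$ of $E$ vanishes. In every other row, $w_k(i)\le1/v_-$. Jensen's inequality gives
$$\|Ey\|_2^2\le\frac1{v_-}\sum_k\|u_k\|_2^2\le\gamma^2\,\frac{v_+}{v_-}\,\|y\|_2^2 .$$

Column $j$ of $E$ is supported in $B(j,3r+2\sigma)$. By Cauchy–Schwarz,
$$\|E\|_1\le v_+^{1/2}\|E\|_2\le\gamma\, v_+v_-^{-1/2}.$$
Riesz–Thorin interpolation on $[1,2]$ and on $[2,\infty]$ finishes the proof. ∎

## 3. Tools for the lower bounds

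From now on $d>1$. Let $\langle x\rangle$ denote the largest power of $2$ not exceeding $\max(1,x)$.

### 3.1 The normalization is free

Suppose $A_0,A_1$ have bandwidth at most $\sigma$ on $G$, and $H=A_0^TA_0+A_1^TA_1$ satisfies $I\preceq H\preceq\kappa I$. Define the *double* of $G$ on $V\times\{1,2\}$ by joining distinct vertices $(i,s)$ and $(j,t)$ whenever $\rho(i,j)\le1$. Its balls of radius $R\ge1$ are the sets $B(i,R)\times\{1,2\}$.

Let $P_\pm$ be the orthogonal projections onto $(1,\pm1)\in\mathbb R^2$, and set
$$H_0=A_0\otimes P_-+I\otimes P_+,\qquad H_1=A_1\otimes P_- .$$
The normal matrix of this bank is $H\otimes P_-+I\otimes P_+$. The two copies of each vertex have equal degrees, so the bank is admissible. Its error matrix is $E\otimes P_-$. It has $C_2=1$, and its $C_p$ is at most that of $(A_0,A_1)$.

We may therefore ignore the conditions $H_0e=e$ and $H_1e=0$ in all our examples, at the cost of doubling $D$.

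### 3.2 An extremal chain

The following chain is an electrical ladder network with matched source and load. For $\nu\ge1$, put
$$\pi_0=\pi_0'=\kappa^{-1/2},\qquad \pi_\nu=\pi_\nu'=\kappa^{1/2},\qquad \pi_j=2,\ \ \pi_j'=1\quad(0<j<\nu),$$
and let $R_j^0=1/\pi'_{j-1}+1/\pi'_j$.

**Lemma 6.** Given $R_1,\dots,R_\nu>0$, let $f$ minimize
$$\sum_{j=0}^\nu\pi_jf_j^2+(\kappa-1)\sum_{j=1}^\nu\frac{(f_{j-1}-f_j)^2}{R_j}\qquad\text{subject to }f_0=1.\tag{5}$$

1. If $R_j=R_j^0$ for all $j$, then $\sqrt\kappa\,f_\nu=\frac{\kappa-1}{2\sqrt\kappa}\,q^{\nu-1}$.
2. Let $\kappa\ge2$, $1\le\ell<\nu$ and $\ell\le\sqrt\kappa$. Suppose that $R_j=R_j^0$ for $j>\ell$, and that $\sum_{j\le\ell}R_j\lesssim\sqrt\kappa$. Then $f_j\gtrsim q^{j-\ell}$ for $\ell\le j\le\nu$.

*Proof.* Put $s=\sqrt\kappa$, $c_j=(\kappa-1)(f_{j-1}-f_j)/R_j$ and $c_{\nu+1}=0$. The minimizer satisfies
$$c_j=c_{j+1}+\pi_jf_j,\qquad f_{j-1}=f_j+\frac{R_jc_j}{\kappa-1}\qquad(1\le j\le\nu).$$
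So $f_0,\dots,f_\nu$ and $c_1,\dots,c_\nu$ are positive multiples of $f_\nu$, and hence are positive. Backward induction from $c_\nu=sf_\nu$ gives
$$f_j=\frac{c_{j+1}}{s-1},\qquad c_j=\frac{c_{j+1}}q.\tag{6}$$
This holds for $1\le j<\nu$ in case 1, and for $\ell\le j<\nu$ in case 2.

In case 1, the last step of the recursion gives $f_0=2sc_1/(\kappa-1)$; this also holds when $\nu=1$. Thus $sf_\nu=c_\nu=q^{\nu-1}(\kappa-1)/(2s)$.

In case 2, put $\Phi_j=f_j+c_{j+1}/s$. For $1\le j\le\ell$, the recursion gives
$$\Phi_{j-1}\le\Big(1+\frac{sR_j}{\kappa-1}\Big)\Big(f_j+\frac{c_j}s\Big)\le\Big(1+\frac{2R_j}s\Big)\Big(1+\frac2s\Big)\Phi_j .$$
Multiplying these inequalities gives $1\le\Phi_0\lesssim\Phi_\ell\le2f_\ell$. By (6), $f_j=q^{j-\ell}f_\ell$ for $\ell\le j<\nu$. Finally, $f_\nu=(1-1/s)f_{\nu-1}\ge qf_{\nu-1}$. ∎

### 3.3 Layered graphs

Take finite sequences of powers of two $M_0\ge M_1\ge\cdots$ and $N_0\le N_1\le\cdots$. The associated *layered graph* has, at level $t$, the vertices $(t,a,b)$ with $a\in\mathbb Z/M_t$ and $b\in\mathbb Z/N_t$. Its edges are
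$$(t,a,b)\sim(t+1,a',b')\iff a\equiv a'\!\!\pmod{M_{t+1}}\ \text{ and }\ b\equiv b'\!\!\pmod{N_t}.$$
This is a horocyclic product of a merging tree and a splitting tree, as in the Diestel–Leader graphs.

A path that stays within the levels $[t_-,t_+]$ preserves $a\bmod M_{t_+}$ and $b\bmod N_{t_-}$. A ball of radius $R$ meets at most $2R+1$ levels. So the graph has growth $(d,O_d(1))$ provided that every interval of $\lambda=t_+-t_-+1$ levels satisfies
$$\sum_{t=t_-}^{t_+}\frac{M_t}{M_{t_+}}\,\frac{N_t}{N_{t_-}}\lesssim\lambda^d.\tag{7}$$

A *broom* is the case $M_t=1$, $N_t=\langle W/(h+1-t)^d\rangle$, for $0\le t\le h$. It has $\lesssim h+W$ vertices, of which $\langle W\rangle$ lie on the top level $h$. It satisfies (7), because $d>1$ and
$$\frac{N_t}{N_{t_-}}\lesssim\Big(\frac{h+1-t_-}{h+1-t}\Big)^d\le\Big(\frac{\lambda}{t_+-t+1}\Big)^d .\tag{8}$$

## 4. Divergence: proof of Theorem 2(a)

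**The graph.** Let $\Lambda$ be the double of the path $0,1,\dots,r+1$. Put $\xi=(0,1)$ and $\eta=(r+1,1)$. At each of $\xi$ and $\eta$, attach a broom with $h=W=r$ by its single level-$0$ vertex. The resulting graph has growth $(d,O_d(1))$ and $\lesssim r$ vertices.

**The filters.** Take $\nu=n$. Put $t_j=2\sigma j$ for $j<n$, and $t_n=r+1$. Then $1\le t_j-t_{j-1}\le2\sigma$. For $1\le j\le n$, define a row of a matrix $A$, indexed by the vertex $(\lfloor(t_{j-1}+t_j)/2\rfloor,1)$, by
$$u\mapsto(R_j^0)^{-1/2}\Big(\pi_{j-1}^{-1/2}\,u(t_{j-1},1)-\pi_j^{-1/2}\,u(t_j,1)\Big).$$
On the second copy of the path, place the mirror images of these rows under $t\mapsto r+1-t$. All other rows are zero.

By Cauchy–Schwarz, the square of the displayed expression is at most
$$\frac{\pi'_{j-1}}{\pi_{j-1}}\,u(t_{j-1},1)^2+\frac{\pi'_j}{\pi_j}\,u(t_j,1)^2.$$
Summing over the rows gives $\|A\|_2\le1$.

Let $O$ act as $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on each of the two end pairs of $\Lambda$, and as the identity elsewhere. Use the filters $(I,\sqrt{\kappa-1}\,AO)$. They have bandwidth at most $\sigma$, and
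$$H=O\big(I+(\kappa-1)A^TA\big)O,\qquad I\preceq H\preceq\kappa I.$$

**The error matrix.** The matrix $H$ is the identity outside $\Lambda$. Unless $k$ is a top vertex of a broom, $\Omega_k$ contains $\Lambda$, and so $w_kh_k=0$.

Let $k$ be a top vertex of the broom at $\xi$. Then $B(k,r)\cap\Lambda=\{\xi\}$, and $\Lambda\setminus\Omega_k$ is the end pair containing $\eta$. So $w_kh_ky$ is supported at $\xi$ and depends only on $y$ at that pair. Also, $O$ commutes with $\chi_{\Omega_k}$.

Take $y=\mathbf 1_\eta$. Then $Oy$ equals $1/\sqrt2$ at both vertices of that pair. In the coordinates $Ou$, the minimization defining $u=h_ky$ splits into two chains. Each has the energy in (5), with the value at its $j$th node written as $\sqrt{\pi_j}f_j$.

- One chain is fixed at its end $j=0$. By Lemma 6(1), its value at the other end is $\gamma/\sqrt2$.
- The other chain is fixed at its end $j=n$. Its value at the other end is some $\gamma'/\sqrt2\ge0$, because replacing $f$ by $|f|$ does not increase the energy.

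Applying $O$ gives $(h_k\mathbf 1_\eta)(\xi)=(\gamma+\gamma')/2$. The same computation holds with $\xi$ and $\eta$ exchanged. Hence $\mathbf 1_\xi+\mathbf 1_\eta$ is an eigenvector of $E$, with eigenvalue
$$\frac{\langle r\rangle}{|B(\xi,r)|}\cdot\frac{\gamma+\gamma'}2\gtrsim\gamma .\qquad∎$$

## 5. Proof of Theorem 2(b) and (c)

We merge many inputs into one signal and let the graph split into many arms. Each local problem cuts off all arms but one. Every arm then receives a constant fraction of the full signal from its own local problems.

### 5.1 The graph

Let $\ell\ge1$ be an integer with $4\sigma\ell\le r$, and put $x_j=\min(j+1,\ell)$. Choose
$$M(j)=\langle(\ell/x_j)^d\rangle\ \text{ (merging)}\quad\text{or}\quad M(j)\equiv1,$$
$$N(j)=\langle x_j^d/\ell\rangle\ \text{ (splitting)}\quad\text{or}\quad N(j)\equiv1.$$
Put $W=(r/2)^d/N(\ell)$, so that $W\ge r/2$. Let $G$ be the layered graph with levels $0\le t\le2r+1$ and
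$$M_t=M(\lceil t/2\sigma\rceil),\qquad N_t=N(\lfloor t/2\sigma\rfloor)\,\Big\langle\frac W{(2r+2-t)^d}\Big\rangle .$$
The last factor equals $1$ for $t\le3r/2$. The levels $t\ge2\sigma\ell$ form $N(\ell)$ disjoint brooms, which we call *arms*. Each arm has $\lesssim W$ vertices, of which $\langle W\rangle$ are on the top level.

We verify (7) in three cases.

*Case $t_+\le3r/2$.* Put $x(t)=\min(t/2\sigma+1,\ell)$ and $x_\pm=x(t_\pm)$. For every choice of $M$ and $N$, the summand in (7) is
$$\lesssim\Big(\frac{x_+}{x(t)}\Big)^d\,\frac{\ell+x(t)^d}{\ell+x_-^d}\le\Big(\frac{x_+}{x(t)}\Big)^d+\frac{x_+^d}{\ell+x_-^d}.$$
Since $x_+/x(t)\le\lambda/(t-t_-+1)$, the first terms sum to $\lesssim\lambda^d$. If $x_+\le2x_-$, the second term is at most $2^d$. Otherwise $x_+<2(x_+-x_-)\le\lambda$, and the second term is at most $x_+^{d-1}\le\lambda^{d-1}$. In both situations (7) follows.

*Case $t_-\ge r/2$.* These levels lie in the arms, so (8) applies.

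*Remaining case.* Here $\lambda\ge r$, and the sum in (7) is at most $|V|$. By the first case and the size of the arms, $|V|\lesssim r^d+N(\ell)W\lesssim r^d$.

Thus $G$ has growth $(d,O_d(1))$.

### 5.2 The filters

Choose $\nu$ with $r<2\sigma\nu\le3r/2$. For $0\le j\le\nu$, call the vertices $[j,a,b]:=(2\sigma j,a,b)$ *nodes*. For $1\le j\le\nu$, put
$$\mu_j=\frac{M(j-1)}{M(j)},\qquad\beta_j=\frac{N(j)}{N(j-1)}\lesssim1,\qquad R_j^1=\frac1{\pi'_{j-1}}+\frac{\beta_j}{\pi'_j}.$$
For $a\in\mathbb Z/M(j)$ and $b\in\mathbb Z/N(j-1)$, define
$$(Au)(2\sigma j-\sigma,a,b)=\frac1{\sqrt{R_j^1}}\bigg(\frac1{\sqrt{\mu_j\pi_{j-1}}}\sum_{a'}u[j-1,a',b]-\frac1{\sqrt{\pi_j}}\sum_{b'}u[j,a,b']\bigg).$$
The sums run over the $\mu_j$ lifts $a'$ of $a$ and the $\beta_j$ lifts $b'$ of $b$. All other rows of $A$ are zero, so $A$ has bandwidth $\sigma$.

By Cauchy–Schwarz, the square of this expression is at most
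$$\frac{\pi'_{j-1}}{\pi_{j-1}}\sum_{a'}u[j-1,a',b]^2+\frac{\pi'_j}{\pi_j}\sum_{b'}u[j,a,b']^2 .$$
A node with $0<j<\nu$ occurs in two rows, with weight $\frac12$ each time. Every other node occurs once, with weight $1$. So $\|A\|_2\le1$, and the filters $(I,\sqrt{\kappa-1}\,A)$ satisfy $I\preceq H\preceq\kappa I$.

### 5.3 The local problems

Let $y=M(0)^{-1/2}$ on level $0$, and $y=0$ elsewhere. Then $\|y\|_p=M(0)^{1/p-1/2}$.

A vertex $k$ at level $t\le2r$ reaches any level-$0$ vertex by ascending to level $\max(t,2\sigma\ell)$ and then descending. This takes at most $2r$ steps, so $h_ky=0$. Only top vertices contribute to $Ey$.

Fix a top vertex $k=(2r+1,0,b_k)$, and put $u=h_ky$. For a node $(t,a,b)$, let $\tau\le t$ be the largest level with $b\equiv b_k\pmod{N_\tau}$. Any path from $k$ to this node must descend to level $\tau$. One descent to that level, followed by one ascent, suffices. The distance is therefore $(2r+1-\tau)+(t-\tau)$, and
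$$(t,a,b)\in\Omega_k\iff t<2\tau.\tag{9}$$

The vector $u$ vanishes off the nodes, and by (9) it depends only on the arm of $k$. Let $i$ be a node of this arm at a level above $r$. The top vertices in $B(i,r)$ are exactly those of the arm. Thus
$$(Ey)(i)=\frac{\langle W\rangle}{|B(i,r)|}\,u(i).\tag{10}$$

The automorphism $a\mapsto a+1$ preserves $H$, $y$ and $\Omega_k$. So $u$ does not depend on $a$, and we may write
$$u[j,a,b]=\kappa^{1/4}\sqrt{\pi_j/M(j)}\;f(j,b).\tag{11}$$
The pairs $(j,b)$ form a tree, in which the children of $(j-1,b)$ are the pairs $(j,b')$ with $b'$ a lift of $b$. Substituting (11) gives
$$\kappa^{-1/2}\langle Hu,u\rangle=\sum_{j,b}\pi_jf(j,b)^2+(\kappa-1)\sum_{j\ge1}\sum_{b}\frac{\big(f(j-1,b)-\sum_{b'}f(j,b')\big)^2}{R_j^1}.\tag{12}$$
The function $f$ minimizes (12) subject to $f(0,0)=1$ and to $f=0$ at all other pairs outside $\Omega_k$.

The *spine* consists of the pairs $(j,\,b_k\bmod N(j))$. Write $f_j$ for the values of $f$ on it. By (9), every spine pair with $j\ge1$ lies in $\Omega_k$.

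### 5.4 Proof of (b)

For $r<4\sigma$, part (b) follows from part (a). Otherwise take $\ell=\lfloor r/4\sigma\rfloor$ and $\nu=n$, with merging and with $N\equiv1$.

Then (12) is (5) with $R_j=R_j^0$. By Lemma 6(1) and (11), $u=\gamma$ at the last node. The weight in (10) is $\gtrsim1$, because $|V|\lesssim r^d\asymp W$. Finally, $\|y\|_\infty\asymp\ell^{-d/2}$. Hence
$$\|E\|_\infty\gtrsim\gamma\,\ell^{d/2}\asymp\gamma\,(r/\sigma)^{d/2}.\qquad∎$$

### 5.5 Proof of (c)

Take $\ell=\lfloor\sqrt\kappa/12\rfloor$ and $\nu=n+2\ell$, with splitting. Since $r\ge12\sigma\ell$, we have $r<2\sigma\nu\le r+6\sigma\ell\le3r/2$, as required.

**The side branches are small.** Let $(j,b)$ be an off-spine pair in $\Omega_k$. Being off the spine forces $\tau<2\sigma\ell$, while (9) gives $\tau>\sigma j$. Hence $j<2\ell$ and $b\equiv b_k\pmod{N(\lfloor j/2\rfloor)}$. For each $j$ there are at most $N(j)/N(\lfloor j/2\rfloor)\lesssim1$ such pairs. So there are $\lesssim\ell$ in total.

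**Eliminating the side branches.** Let $S_j$ be the set of off-spine pairs in $\Omega_k$ whose last spine ancestor has index $j-1$. Then $\sum_j|S_j|\lesssim\ell$, and $S_j=\emptyset$ for $j>\ell$.

Call the value of $f$ at a pair, minus the sum of its values at the children, the *residual* at that pair. Collect the following terms of (12): the residual term at spine pair $j-1$, and the residual terms and terms $\pi f^2$ at the pairs of $S_j$.

By (9), the parent of a pair in $S_j$ lies in $S_j$ or is spine pair $j-1$. So the values on $S_j$ occur in no other term. The collected terms form a positive definite quadratic form in $f_{j-1}-f_j$ and those values. Minimizing over the values on $S_j$ leaves
$$(\kappa-1)(f_{j-1}-f_j)^2/R_j\quad\text{for some }R_j>0 .$$
Therefore the spine values minimize (5) with these $R_j$.

The $|S_j|+1$ collected residuals telescope to $f_{j-1}-f_j$, because $f$ vanishes at children outside $\Omega_k$. By Cauchy–Schwarz, $R_j$ is at most the sum of their denominators in (12). A residual at a pair of $S_j$ has denominator $R^1_{j'}$ with $2\le j'\le2\ell<\nu$, and this equals $1+\beta_{j'}\lesssim1$. Hence
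$$R_j\le R_j^1+O_d(|S_j|).$$
Since $R_1^1=\sqrt\kappa+\beta_1$, we obtain $\sum_{j\le\ell}R_j\lesssim\sqrt\kappa$. For $j>\ell$ we have $\beta_j=1$ and $R_j=R_j^0$.

**Conclusion.** Lemma 6(2) applies, and $q^{\ell+1}\gtrsim1$. So $f_j\gtrsim q^{n-1}$ for $n+\ell\le j\le\nu$.

For these $j$ we have $2\sigma j-r>2\sigma\ell$. The ball of radius $r$ about the corresponding node therefore stays in its arm, and the weight in (10) is $\gtrsim1$. Note also that $\gamma\asymp\sqrt\kappa\,q^{n-1}$. By (10) and (11), on each of the $N(\ell)\asymp\ell^{d-1}$ arms:

- $Ey\gtrsim\gamma$ at the node $j=\nu$;
- $Ey\gtrsim\gamma\kappa^{-1/4}\asymp\gamma\ell^{-1/2}$ at the $\ell$ nodes with $n+\ell\le j<\nu$.

For $p\ge2$, use merging, so that $\|y\|_p\asymp\ell^{d/p-d/2}$. The first estimate gives
$$\|E\|_p\gtrsim\gamma\,\ell^{(d-1)/p}\,\ell^{d/2-d/p}=\gamma\,\ell^{d/2-1/p}.$$
For $p\le2$, use $M\equiv1$, so that $\|y\|_p=1$. The second estimate gives
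$$\|E\|_p\gtrsim\gamma\,\ell^{d/p-1/2}.$$
In both cases the exponent is $\alpha_p$, and $\ell\asymp\sqrt\kappa$. ∎

## 6. Proof of Corollary 3

Put $t=r/L$. We have $\log(1/q)\ge2/\sqrt\kappa$ and $\log(1/q)=2/\sqrt\kappa+O(\kappa^{-3/2})$. Hence
$$\log\gamma\le\tfrac12\log\kappa-t+O(1),$$
with equality up to $O(1)$ when $t\le\kappa$.

For $t\ge1$, the bound (3) gives
$$\log\Delta_p\le\tfrac{1+\alpha_p}2\log\kappa+\alpha_p\log t-t+O(1).\tag{13}$$
For a large enough constant $C$, this is negative for all $t\ge\frac{1+\alpha_p}2\log\kappa+\alpha_p\log\log\kappa+C$.

Conversely, Theorem 2(c) gives $\Delta_p>1$ for $1\le t\le\frac{1+\alpha_p}2\log\kappa-C$. This proves the formula for $r_p$. For $p=\infty$, Theorem 2(b) shows that (13) is an equality up to $O(1)$ when $1\le t\le\kappa$. This gives the second-order term.

The iteration converges whenever $\|E\|_2<1$, so $r_{\rm conv}\le r_2$. For $t\le\frac12\log\kappa-C$, Theorem 2(a) gives an eigenvalue larger than $1$. Taking $\tilde x$ to be the corresponding eigenvector makes the iteration diverge. ∎

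## 7. Proof of Theorem 4

**Upper bound.** Scale so that $C_2=1$, and put $\Gamma=H^{-1}T^T$. Since $\Gamma T=I$, we have $1/C_p\le\|\Gamma\|_p$.

The shifted Chebyshev polynomials give polynomials $P_j$ of degree less than $j$, with $P_0=0$, such that $|1-xP_j(x)|\le2q^j$ on $[1,\kappa]$. The matrix $\Gamma_j=P_j(H)T^T$ has bandwidth at most $2\sigma j$. Since $T^TT=H$,
$$\|\Gamma-\Gamma_j\|_2\le\max_{1\le x\le\kappa}\sqrt x\,|1/x-P_j(x)|\le2q^j .$$

Put $s=\lceil\sqrt\kappa\rceil$, and write $\Gamma=\sum_{i\ge0}(\Gamma_{(i+1)s}-\Gamma_{is})$. The $i$th term has $\ell^2$ norm at most $4e^{-2i}$. It has at most $K_i=2D(5L(i+1))^d$ nonzero entries in each row and each column. By Cauchy–Schwarz and interpolation, its $\ell^p$ norm is at most $4e^{-2i}K_i^{|1/p-1/2|}$. Summing over $i$ proves the bound.

**Lower bound.** Put $\ell=\lfloor\sqrt\kappa/4\rfloor$. Take the layered graph with levels $0\le t\le\ell$, with $N_t=1$ and $M_t=\langle(\ell/(t+1))^d\rangle$. It satisfies (7), since $M_t/M_{t_+}\lesssim(\lambda/(t-t_-+1))^d$.

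Define $Sx=0$ on level $0$, and for $t\ge1$ put
$$(Sx)(t,a)=(M_{t-1}/M_t)^{-1/2}\sum_{a'\equiv a\ (\mathrm{mod}\ M_t)}x(t-1,a').$$
Then $\|S\|_2\le1$. Let $X$ and $Y$ be diagonal matrices with entries $X_t$ and $Y_t$ on level $t$. Set $X_\ell=Y_0=1$, and let all their other diagonal entries be $\ell^{-1/2}$.

Put $Z=X(I-S)^{-1}Y$. Its block from level $t'$ to level $t$ has norm at most $X_tY_{t'}$. So
$$\|Z\|_2\le\Big(\sum_tX_t^2\Big)^{1/2}\Big(\sum_tY_t^2\Big)^{1/2}=2 .$$
The inverse $Z^{-1}=Y^{-1}(I-S)X^{-1}$ has bandwidth $1$ and $\ell^2$ norm at most $2\ell$. Therefore the filters $(2Z^{-1},0)$ satisfy $I\preceq H\preceq\kappa I$, and $C_p=2/\|Z\|_p$.

The matrix $Z$ maps the indicator of level $0$ to a vector whose value at level $\ell$ is $M_0^{1/2}$. Hence
$$\|Z\|_p\ge M_0^{1/2-1/p}\asymp\kappa^{(d/2)(1/2-1/p)} .$$
Together with Section 3.1, this proves the claim for $p\ge2$. For $p<2$, replace $Z$ by $Z^T$ and use duality. ∎
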